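\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Renormalization of the Planck mass for type II superstrings\\
on Gepner, coset and large-$N$ orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}

\begin{document}
\maketitle

\begin{abstract}
We evaluate in closed form the contribution of D-branes and orientifold planes to the one-loop Planck mass of type II strings on Gepner and Kazama--Suzuki models with ${\cal N}=1$ supersymmetry. It is a finite sum of Clausen functions, which we work out for the quintic. For D3-branes at a ${\bf C}^3/{\bf Z}_N$ orientifold we show that this contribution can grow as $N^2$, whereas that of the torus grows as $N$.
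\end{abstract}

\section{Introduction}

Gravity is weak because the Planck mass $M_{\rm P}$ lies far above the other scales of particle physics. It has been suggested that loops of many species may account for part of this gap by raising $M_{\rm P}$ relative to the string scale $M_{\rm s}$ \cite{GV}. To test the idea, Kohlprath \cite{K02} extended the one-loop computation of \cite{KK} to symmetric abelian orbifolds of type II strings. He left open the string computation for vacua with branes, and the question of how large the effect can then become.

The contribution of the torus is well understood. It is proportional to the Euler number \cite{AFMN}, so the sectors counted in \cite{K02} have to be weighted by their numbers of fixed points. On the non-compact orbifold ${\bf C}^3/{\bf Z}_N$ it grows linearly with $N$ \cite{AMV,K03}.

Less is known about the Klein bottle, annulus and M\"obius strip. They have been evaluated for toroidal orientifolds with ${\cal N}=2$ \cite{ABFPT} and ${\cal N}=1$ supersymmetry \cite{Epple,HK}. The ${\cal N}=1$ integrals lead to Clausen functions \cite{BHKS}. For odd $N$ the three surfaces were claimed to cancel on ${\bf C}^3/{\bf Z}_N$ \cite{K03}, but Haack and Kang, working with compact models, found no such cancellation \cite{HK}. For a general Calabi--Yau orientifold Kim \cite{Kim} reduced the correction to an integral of the index of Cecotti, Fendley, Intriligator and Vafa \cite{CFIV}. This index depends on the massive spectrum, and a large-volume approach to it was begun in \cite{Kim26}. To our knowledge the integral has not been evaluated for any compact Calabi--Yau threefold other than torus orbifolds.

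In this paper we evaluate it, exactly in $\alpha'$, for orientifolds of Gepner models \cite{Gepner} and of Kazama--Suzuki models \cite{KS} without identification fixed points. The branes and orientifold planes may be any that preserve supersymmetry and the chiral algebra of each factor and that cancel the tadpoles. The result is (\ref{main}), and table \ref{results} gives its value for three orientifolds of the quintic. The closest earlier work on these models is \cite{ABSS}, where gauge thresholds are expressed through derivatives of minimal-model characters. We start from the same derivatives and show that for every coset they are Eisenstein series of weight one, so that the integral can be done.

We then return to the size of the effect. For a family of ${\bf C}^3/{\bf Z}_N$ orientifolds we find in (\ref{growth}) that the induced $M_{\rm P}^2$ grows as $N^2$. This exceeds the linear growth of \cite{AMV,K03} by one power of $N$, and no isolated cyclic singularity of odd order gives a higher power.

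\section{Ramond index method}

With $M_{\rm s}^2=1/\alpha'$ we write the string-frame Einstein--Hilbert term as
\be
{\cal L}=\frac{M_{\rm s}^2}{2\pi}\left(e^{-2\Phi_4}+\delta_{\cal T}+\delta\right)\sqrt{g}R .
\label{EH}
\ee
Here $\delta_{\cal T}$ is the known torus term, and $\delta$ comes from the surfaces $\sigma=\cK,\cA,\cM$, with moduli $\tau_\sigma=2it,\ it/2,\ (1+it)/2$.

We take two results from the literature. First, the graviton two-point function gives
\be
\delta=\frac{1}{256\pi^2}\sum_\sigma\int_0^\infty\frac{dt}{t^3}\,{\rm Im}\,\tau_\sigma\;{\rm Str}_\sigma\, Q^2 .
\label{input}
\ee
This is eq.~(25) of \cite{HK}, extended to general internal theories in \cite{Kim}. The operator $Q$ is the helicity carried by the space-time world-sheet fermions. It is inserted in the GSO-projected partition function of $\sigma$, taken without the factor $1/2$ of the orientifold projector. The three integrals are cut off at a common length in the closed channel. Like the papers just quoted, we rely on the usual prescription of reading off the coefficient of a kinematic factor that vanishes on shell. The overall constant is theirs.

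Second, space-time supersymmetry reduces the insertion to a trace over the internal Ramond sector \cite{ABSS,Kim}:
\be
{\rm Str}_\sigma\, Q^2=-\tfrac12 I_\sigma,\qquad
I_\sigma=y\partial_yZ_\sigma\big|_{y=1},\qquad
Z_\sigma=\Tr_{{\rm R},\sigma}\,(-1)^Fy^{J_0}q^{L_0-3/8},
\label{index}
\ee
where $q=e^{2\pi i\tau}$ and $(-1)^F=e^{i\pi(J_0+3/2)}$. A massless vector multiplet has $I=-3$ and a chiral multiplet has $I=1$, in agreement with their helicity supertraces $3/2$ and $-1/2$.

From now on $t$ denotes ${\rm Im}\,\tau_\sigma$. The closed-channel length is $\ell=1/t$ for $\cK,\cA$ and $\ell=1/(4t)$ for $\cM$. Let $I_i$ be the index of the supersymmetric character $i$, and let $\hat I_i(\tau)=T_i^{-1/2}I_i(\tau+\frac12)$. The characters have modular weight $-1$. Since they vanish, inserting $Q^2$ raises the weight by two with no anomalous term. In terms of the boundary and crosscap coefficients $\cB_i$ and $\Gamma_i$ we therefore have
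\be
I_\cA=-\ell\sum_i\cB_i^2I_i(i\ell),\quad
I_\cK=-\ell\sum_i\Gamma_i^2I_i(i\ell),\quad
I_\cM=-2\ell\sum_i\cB_i\Gamma_i\hat I_i(i\ell).
\label{closed}
\ee
Massless closed strings then enter (\ref{input}) with the coefficient $(\cB_i+4\Gamma_i)^2$, which vanishes by the tadpole conditions. We may thus drop them from each surface separately. For a function that behaves as $c/t+c'$ at small $t$, up to exponentially small terms, define
\be
\langle f\rangle=\int_0^\infty\frac{dt}{t^2}\left(f(t)-\frac ct-c'\right).
\ee
Note that $\langle1\rangle=0$ and $\langle f(2t)\rangle=2\langle f(t)\rangle$. We obtain
\be
\delta=-\frac{1}{2048\pi^2}\Big(16\langle I_\cK\rangle+\langle I_\cA\rangle+\langle I_\cM\rangle\Big).
\label{master}
\ee

Let the internal theory now be a GSO-projected product of $r$ Kazama--Suzuki cosets with total central charge 9, with any simple-current modular invariant. We exclude cosets whose field identifications have fixed points, so that the characters are branching functions. All minimal models qualify. If the branes and crosscaps preserve the algebra of each factor, the traces are finite sums
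\be
Z_\sigma=\sum_{\lambda,\nu}n^\sigma_{\lambda\nu}\prod_{i=1}^r\ch_{\lambda_i,\nu_i}(\tau_\sigma,y).
\label{decomposition}
\ee
Each factor is a Ramond character with $(-1)^F$ inserted, because the spin structures are aligned. The $n^\sigma$ are the multiplicities in the vacuum amplitudes that define the model. The $n^\cK$ and $n^\cA$ are integers. The $n^\cM$ are integers times $e^{-i\pi h}$, where $h$ is the lowest value of $L_0-3/8$ in the product representation.

Consider one factor $G/H$ at level $k$, and put $K=k+h^\vee$, with $h^\vee$ the dual Coxeter number of $G$. Long roots have $\alpha^2=2$, and $\Delta$ is the set of positive roots of $G$ that are not roots of $H$. For an integrable weight $\lambda$, let $\epsilon_\lambda(\nu)=\det w$ if $\nu\equiv w(\lambda+\rho)$ modulo $K$ times the coroot lattice for some Weyl element $w$. Otherwise let $\epsilon_\lambda(\nu)=0$. Define also
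\be
\vartheta(x)=q^{1/8}(x^{1/2}-x^{-1/2})\prod_{n\ge1}(1-q^n)(1-xq^n)(1-x^{-1}q^n).
\ee
The branching rule decomposes the character of $G$, times $\prod_{\alpha\in\Delta}\vartheta(e^\alpha/y)/\eta$, into characters of $H$. Multiplying it by the Weyl--Kac denominator of $H$ gives
\be
\ch_{\lambda,\nu}=y^{2(\rho-\rho_H)\cdot\nu/K}q^{-\nu^2/2K}\,[e^\nu]
\left\{\sum_{\nu'}\epsilon_\lambda(\nu')q^{\nu'^2/2K}e^{\nu'}
\prod_{\alpha\in\Delta}\frac{\vartheta(e^\alpha/y)}{\vartheta(e^\alpha)}\right\},
\label{branching}
\ee
where $\nu-\rho_H$ is the weight of $H$ and $[e^\nu]$ extracts a Fourier coefficient. At $y=1$ this is the Witten index $\epsilon_\lambda(\nu)$.

We need $D_{\lambda,\nu}=y\partial_y\ch_{\lambda,\nu}|_{y=1}$. The derivative of the product has one term for each root. Each term is holomorphic on the complexified torus, because the sum over $\nu'$ vanishes at the zeros of $\vartheta(e^\alpha)$. We may therefore compute its Fourier coefficients in the strip $|q|<|e^\alpha|<1$, where
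\be
-x\partial_x\log\vartheta(x)=\frac12+\sum_{n\ne0}\frac{x^n}{1-q^n}.
\ee
For a given root set
\be
L=L_\alpha=\frac{2K}{\alpha^2},\qquad p=p_\alpha=\frac{2\nu\cdot\alpha}{\alpha^2},\qquad e(n)=\epsilon_\lambda(\nu-n\alpha).
\ee
Both $L$ and $p$ are integers. The translation by $K\alpha^\vee$ and the reflection in $\alpha$ give $e(n+L)=e(n)$ and $e(p-n)=-e(n)$. Up to a constant, this root contributes
\be
\sum_{n\ne0}e(n)\frac{q^{n(n-p)/L}}{1-q^n}
=\Big(\sum_{n>0,\,j\ge0}-\sum_{n<0,\,j<0}\Big)e(n)\,q^{nn'/L},\qquad n'=n-p+jL.
\label{cone}
\ee

At fixed $j$, the sum of $e(n)q^{nn'/L}$ over all integers $n$ vanishes, since it is odd under $n\to p-jL-n$. Shifting $p$ by $L$ thus changes (\ref{cone}) only by a constant, and we may assume $-L<p\le0$. The first sum then runs over the positive pairs $(n,n')$ with $n'\equiv n-p$ mod $L$ and $n'\ge n$. In the second sum we take $(-n',-n)$ as the new pair and use $-e(n)=e(-n')$. This supplies exactly the positive pairs with $n'<n$. Hence (\ref{cone}) equals
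\be
\sum_{\substack{n,n'>0\\ n'\equiv n-p}}e(n)\,q^{nn'/L}=\frac12\sum_{u\bmod L}e(u)\,E^L_{u,u-p}(\tau),
\ee
where
\be
E^L_{u,v}(\tau)=\Big(\sum_{(m,n)\equiv(u,v)}-\sum_{(m,n)\equiv(-u,-v)}\Big)q^{mn/L},\qquad m,n>0,
\ee
with congruences mod $L$. The two halves of $E$ contribute equally, again because $e(p-n)=-e(n)$. We have shown that
\be
D_{\lambda,\nu}={\rm const}+\frac12\sum_{\alpha\in\Delta}\ \sum_{u\bmod L_\alpha}\epsilon_\lambda(\nu-u\alpha)\,E^{L_\alpha}_{u,u-p_\alpha}.
\label{Eisenstein}
\ee

Up to their constant terms, the $E^L_{u,v}$ are Hecke's Eisenstein series of weight one \cite{Hecke}. They obey
\be
E^L_{u,v}(i/\ell)=c'+c\,\ell+\frac{2\ell}{L}\sum_{m,n\ge1}\sin\frac{2\pi(mu+nv)}{L}\,e^{-2\pi\ell mn/L}
\label{Hecke}
\ee
for certain constants $c,c'$. (The Mellin transform of $E^L_{u,v}(it)$ is $\Gamma(s)(2\pi L)^{-s}$ times a difference of two products of Hurwitz zeta functions, and (\ref{Hecke}) is Hurwitz's functional equation applied to both factors.) Introduce the periodic Bernoulli function and the Clausen function,
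\be
B_2(x)=\frac1{\pi^2}\sum_{m\ge1}\frac{\cos2\pi mx}{m^2},\qquad \Cl(\theta)=\sum_{m\ge1}\frac{\sin m\theta}{m^2},
\ee
so that $B_2(x)=x^2-x+\frac16$ on $[0,1]$. Integrating (\ref{Hecke}) term by term gives the absolutely convergent sum
\begin{align}
W_L(u,v)\equiv\langle E^L_{u,v}(it)\rangle
&=\frac{L}{2\pi^2}\sum_{m,n\ge1}\frac{\sin\big(2\pi(mu+nv)/L\big)}{m^2n^2}\nonumber\\
&=\frac L2\left[B_2\Big(\frac uL\Big)\Cl\Big(\frac{2\pi v}L\Big)+B_2\Big(\frac vL\Big)\Cl\Big(\frac{2\pi u}L\Big)\right].
\label{W}
\end{align}
On the M\"obius strip each term of $E^L_{u,v}$ acquires the phase $e^{i\pi mn/L}$. This phase depends only on $(m,n)$ mod $2L$ and is even under $(m,n)\to(-m,-n)$. Therefore
\be
\hat W_L(u,v)\equiv\langle E^L_{u,v}(\tfrac12+it)\rangle
=2\sum_{j,j'=0}^1e^{i\pi(u+jL)(v+j'L)/L}\,W_{2L}(u+jL,v+j'L).
\label{What}
\ee

Let us define
\be
d_{\lambda,\nu}=\frac12\sum_{\alpha\in\Delta}\ \sum_{u\bmod L_\alpha}\epsilon_\lambda(\nu-u\alpha)\,W_{L_\alpha}(u,u-p_\alpha),
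\ee
and let $\hat d_{\lambda,\nu}$ be the same sum with $\hat W$ in place of $W$. When the derivative acts on one factor of (\ref{decomposition}), all the others reduce to their Witten indices. From (\ref{master}) we arrive at
\be
\boxed{\ \delta=-\frac1{2048\pi^2}\sum_{\lambda,\nu}\sum_{i=1}^r
\Big[(16n^\cK_{\lambda\nu}+n^\cA_{\lambda\nu})\,d_{\lambda_i,\nu_i}+n^\cM_{\lambda\nu}\,\hat d_{\lambda_i,\nu_i}\Big]
\prod_{j\ne i}\epsilon_{\lambda_j}(\nu_j).\ }
\label{main}
\ee
All sums in (\ref{main}) are finite, although the whole tower of string states has been included. In a non-vanishing term the exponents $mn/L$ equal $h$ mod 1, so the phases in $n^\cM$ and $\hat d$ combine into signs. It follows that $\pi^2\delta$ is a rational linear combination of the numbers $\Cl(\pi j/L_\alpha)$.

\section{Odd levels and the quintic}

For a minimal model $G=SU(2)$ and $K=k+2$. We write $\lambda+\rho=a\alpha/2$ and $\nu=b\alpha/2$. Then $\epsilon_a(b)=\pm1$ for $b\equiv\pm a$ mod $2K$, and it vanishes otherwise. Equation (\ref{Eisenstein}) becomes
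\be
D_{a,b}={\rm const}-E^K_{(a+b)/2,\,(a-b)/2},\qquad D_{a,-b}=D_{a,b}.
\label{minimal}
\ee

Suppose that all $K_i$ are odd, and let $M$ be their least common multiple. By the field identification we can take $a_i$ and $b_i$ odd, so that $b_i$ is determined by its class mod $K_i$. Let $\Lambda_0\subset\prod_i{\bf Z}_{K_i}$ be generated by $(1,\dots,1)$, and let $\Lambda_0^\perp$ consist of the $b$ with $\sum_i b_i/K_i\in{\bf Z}$. The supersymmetric characters are labelled by $(a,\beta)$ with $\beta\in\Lambda_0^\perp/\Lambda_0$, and their Ramond traces are $\sum_{b\in\beta}\prod_i\ch_{a_i,b_i}$. Their $S$ and $T$ matrices factorize into those of the integer-spin representations of the $SU(2)_{k_i}$ and a Gaussian part for $\beta$.

Each group $\Lambda$ with $\Lambda_0\subset\Lambda\subset\Lambda_0^\perp$ defines a simple-current invariant of odd order $g=|\Lambda/\Lambda_0|$ without fixed points. For a configuration $n$ with $n_j$ branes of type $j$ one has \cite{FHSSW}
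\be
\cB_i(n)=\sqrt{\frac{g}{S_{0i}}}\sum_jn_jS_{ji},\qquad \Gamma_i=\pm\sqrt{\frac g{S_{0i}}}\,P_{0i},\qquad P=\sqrt TST^2S\sqrt T,
\ee
where $i$ runs over the characters local with respect to $\Lambda$. Let $I_{n,n'}$ be the annulus index between two configurations. For single branes of types $(a,0)$ and $(a',0)$ it is
\be
\sum_{a''}N_{aa'}^{a''}\sum_{b\in\Lambda}\sum_iD_{a''_i,b_i}\prod_{j\ne i}\epsilon_{a''_j}(b_j),
\label{annulus}
\ee
with $N_{aa'}^{a''}$ the product of the $SU(2)$ fusion coefficients.

The M\"obius strip can be reduced to such annuli. Since $T^M=1$, we may choose $\sqrt T=T^{(M+1)/2}$. Then $\hat I_i$ is obtained from $I_i$ by multiplying each term $q^h$ by $(-1)^{Mh}$.

To find $P_{0i}$, write $a=2p+K$ in one $SU(2)$ factor and put $\omega=e^{2\pi i/K}$. Then $S_{pp'}\propto\omega^{2pp'}-\omega^{-2pp'}$ and $T_p\propto\omega^{p^2}$, and the vacuum has $2p\equiv1$. Completing the square, with fractions understood mod $K$, gives
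\be
P_{0p}\propto\omega^{p^2/2}\sum_{x\bmod K}(\omega^x-\omega^{-x})(\omega^{2px}-\omega^{-2px})\,\omega^{2x^2}\propto\omega^{p/2}-\omega^{-p/2}.
\ee
This is proportional to the row of $S$ labelled by $a_*$, the odd one of $(K\pm1)/2$. The same step in the Gaussian part gives a constant. The rows of $P$ and $S$ in question are real unit vectors, so $P_{0i}=\pm S_{(a_*,0),i}$.

The dilaton tadpole fixes the sign of $\Gamma$, and we get $4\Gamma_i=-\cB_i(n_*)$, where $n_*$ consists of four branes of type $(a_*,0)$. That $n_*$ cancels all tadpoles is known \cite{Blumenhagen,BHHW}. Here we need the relation at every mass level.

Let $\langle\,\cdot\,\rangle_\odd$ keep only the closed-channel terms with $Mh$ odd. Then (\ref{closed}) gives
\be
16I_\cK=I_{n_*,n_*},\qquad \langle I_\cM\rangle=-2\langle I_{n,n_*}\rangle+4\langle I_{n,n_*}\rangle_\odd .
\ee
For any solution $n$ of the tadpole conditions we find
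\be
\delta=-\frac1{2048\pi^2}\Big(\langle I_{n-n_*,\,n-n_*}\rangle+4\langle I_{n,n_*}\rangle_\odd\Big).
\label{oddlevel}
\ee
For $n=n_*$ this is $\delta=-\langle I_\cK\rangle_\odd/(32\pi^2)$. The odd terms of (\ref{Hecke}) are those with $m$ and $n$ both odd. The odd part of (\ref{W}) is therefore obtained by replacing
\be
B_2(x)\to B_2(x)-\tfrac14B_2(2x),\qquad \Cl(\theta)\to\Cl(\theta)-\tfrac14\Cl(2\theta).
\label{replace}
\ee

As a check, take nine factors with $K=3$, and let $\Lambda$ consist of the vectors $(x,x,x,y,y,y,z,z,z)$ with $x+y+z=0$. This is $T^6/{\bf Z}_3$ at a special point. Only $x=y=z=\pm1$ contribute to (\ref{annulus}), so $I_\cK=18D_{1,1}$. Since $\langle D_{1,1}\rangle_\odd=-\frac{15}{64}\Cl(2\pi/3)$, we obtain
\be
\delta=\frac{135}{1024\pi^2}\,\Cl\Big(\frac{2\pi}3\Big).
\label{Z3}
\ee
This is the moduli-independent value that follows for ${\bf Z}_3$ from the free-field eqs.~(43)--(58) of \cite{HK}.

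The quintic has five factors with $K=5$, so $a_i\in\{1,3\}$, $a_*=3$ and $3\times3=1+3$. We write an index as the vector of coefficients of
\[
(D_{1,5},\,D_{1,1},\,D_{1,3};\ D_{3,5},\,D_{3,1},\,D_{3,3}).
\]
The integrals of these six functions follow from (\ref{W}), (\ref{minimal}) and (\ref{replace}). They are listed in table \ref{integrals} in terms of
\be
C_1=\Cl(2\pi/5)\approx0.99735,\qquad C_2=\Cl(4\pi/5)\approx0.42508 .
\ee

\begin{table}[ht]\begin{center}\begin{tabular}{lll}\hline
$(a,b)$&$60\langle D_{a,b}\rangle$&$64\langle D_{a,b}\rangle_\odd$\\\hline
$(1,5)$&$-22C_2$&$-6C_1-24C_2$\\
$(1,1)$&$-25C_1$&$-20C_1+5C_2$\\
$(1,3)$&$-11C_1-C_2$&$-13C_1-C_2$\\
$(3,5)$&$2C_1$&$8C_1-2C_2$\\
$(3,1)$&$11C_1-C_2$&$11C_1-7C_2$\\
$(3,3)$&$25C_2$&$5C_1+20C_2$\\\hline
\end{tabular}\end{center}
\caption{Integrals for the minimal model with $K=5$}\label{integrals}\end{table}

For $\Lambda=\Lambda_0$ we have the type IIA orientifold with an O6-plane on ${\bf RP}^3$. Equation (\ref{annulus}) gives directly $I_\cK=10\,(0,1,1;0,1,1)$.

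For $\Lambda=\Lambda_0^\perp$ we have the type I string on the quintic, and the sum over $b$ is a convolution on ${\bf Z}_5$. Suppose that $m$ of the four undifferentiated factors have $a=3$. Expand $(z-z^{-1})^{4-m}(z^3-z^{-3})^m$ with $z^5=1$, and add the coefficients of $z^{\pm b}$ for $b=5,1,3$, counting $z^5$ once. This gives
\begin{gather}
r_0=(6,2,-8),\qquad r_1=(-2,-4,6),\qquad r_2=(4,-2,-2),\nonumber\\
r_3=(2,-6,4),\qquad r_4=(6,-8,2).
\end{gather}
A label $a''$ with $m$ entries equal to 3 therefore contributes $\Phi_m=\big((5-m)r_m;\ m\,r_{m-1}\big)$ to (\ref{annulus}). Hence
\be
I_\cK=\sum_{m=0}^5\binom5m\Phi_m=10\,(18,-29,11;\,18,-29,11).
\ee
Only $D_{1,1}$ and $D_{3,3}$ have massless terms, equal to the ground-state charges $-3/10$ and $1/10$. The massless part of $I_\cK$ is thus $98=101-3$, as expected from $h^{2,1}=101$.

Besides $n_*$, this model has the solution with gauge group $SO(12)\times SO(20)$ \cite{BW,Blumenhagen}. It has 12 branes with $a=(1,1,1,1,1)$ and 20 with $a=(3,1,1,1,1)$. The fusion rules give
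\begin{align}
I_{n,n}&=544\,\Phi_0+880\,\Phi_1=160\,(58,-54,-4;\,33,11,-44),\nonumber\\
I_{n,n_*}&=80\,\Phi_4+128\,\Phi_5=160\,(3,-4,1;\,28,-44,16),\\
I_{n-n_*,\,n-n_*}&=800\,(14,-15,1;\,-1,14,-13).\nonumber
\end{align}
The two terms in (\ref{oddlevel}) are then $6880C_1-8640C_2$ and $-1310C_1+4790C_2$.

Table \ref{results} collects the results. Both signs occur. The last two rows have the same closed-string background, so the choice of branes alone changes $\delta$ by a factor of about three.

\begin{table}[ht]\begin{center}\begin{tabular}{lllr}\hline
Orientifold&Gauge group&$1024\pi^2\,\delta$&$\delta$\\\hline
IIA, O6&$SO(4)$&$85\,(C_1-C_2)$&$0.0048$\\
Type I&$SO(4)$&$-5\,(209C_1-201C_2)$&$-0.061$\\
Type I&$SO(12)\times SO(20)$&$-5\,(557C_1-385C_2)$&$-0.194$\\\hline
\end{tabular}\end{center}
\caption{Contribution of $\cK+\cA+\cM$ at the Gepner point of the quintic}\label{results}\end{table}

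\section{Large $N$}

Equation (\ref{oddlevel}) shows that branes which cancel the massless tadpoles leave those of the odd massive levels uncancelled. This suggests looking for a large effect where such levels are light.

We consider D3-branes and an O3-plane at the origin of ${\bf C}^3/{\bf Z}_N$ \cite{Kakushadze,K03}. We take $N$ odd and a twist vector with $v_1+v_2+v_3=0$ and each $Nv_i$ prime to $N$, so that the singularity is isolated. There is no untwisted tadpole condition. The twisted conditions are \cite{K03}
\be
\Tr\,\gamma_{2k}=\pm4\kappa_k,\qquad \kappa_k=\prod_{i=1}^3\frac1{2\cos\pi kv_i},\qquad k=1,\dots,N-1,
\label{tadpole}
\ee
where the sign is correlated with that of the M\"obius strip.

These conditions can always be solved. With $x_i=e^{2\pi ikv_i}$ we have $\kappa_k=\prod_i(1+x_i)^{-1}$ and $(1+x_i)^{-1}=-(x_i+x_i^3+\dots+x_i^{N-2})$. Thus $4\kappa_k=2\kappa_k+2\kappa_{-k}$ is a self-conjugate combination of characters of ${\bf Z}_N$ with even coefficients. Adding enough copies of the regular representation makes all multiplicities positive.

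The Ramond trace of a D3--D3 string with the $k$th twist inserted is $\prod_i2i\sin(\pi kv_i)\,\vartheta(x_i/y)/\vartheta(x_i)$. Its index is
\be
f_k(\tau)=\frac4\pi\prod_j\sin(\pi kv_j)\sum_i\phi(kv_i;\tau),\qquad \phi(x;\tau)=\partial_x\log\theta_1(x,\tau).
\ee
The sector $k=0$ has ${\cal N}=4$ supersymmetry and does not contribute. For odd $N$ only untwisted closed strings run in the Klein bottle, and their zero modes give the factor $\prod_i|1+x_i|^{-2}=\kappa_k^2$. Using (\ref{tadpole}) we have
\be
I_\cA=16I_\cK=\frac{16}N\sum_{k=1}^{N-1}\kappa_k^2f_{2k}(it),\qquad
I_\cM=-\frac4N\sum_{k=1}^{N-1}\kappa_kf_k(\tfrac12+it).
\ee
For $0<x<\frac12$ and small $t$, the functions $\phi(2x;it)$ and $2\phi(x;\frac12+it)$ both behave as $\pi(1-4x)/t$. The divergences therefore cancel at a common cut-off in $\ell$, and (\ref{master}) applies:
\be
\delta=-\frac1{4096\pi^3N}\sum_{k=1}^{N-1}\prod_j\tan(\pi kv_j)\sum_i\Big[32\langle\phi(2kv_i;it)\rangle-4\langle\phi(kv_i;\tfrac12+it)\rangle\Big].
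\label{before}
\ee

The two integrals are known \cite{BHKS}; see eqs.~(57) and (58) of \cite{HK}. In our notation they read
\be
\langle\phi(x;it)\rangle=\frac\pi{12}\Psi(x),\qquad
\langle\phi(x;\tfrac12+it)\rangle=\frac\pi{12}\big[2\Psi(x)-\Psi(x+\tfrac12)\big],
\ee
where $\Psi(x)=\sum_{n\in{\bf Z}}{\rm sgn}(n+x)/(n+x)^2$. Since $4\Psi(2x)=\Psi(x)+\Psi(x+\frac12)$, the bracket in (\ref{before}) equals $\pi\Psi(kv_i+\frac12)$. The three angles add up to zero, so the product of their tangents equals the sum. With $U(x)=\tan\pi x$ and $V(x)=-\Psi(x+\frac12)$ we are left with
\be
\delta=\frac1{4096\pi^2N}\sum_{k=1}^{N-1}\sum_{i,j=1}^3U(kv_j)\,V(kv_i).
\label{local}
\ee
For $N=3$ we have $V(\frac13)=30\sqrt3\,\Cl(2\pi/3)$, and (\ref{local}) reproduces (\ref{Z3}). It should, because the twisted amplitudes of the compact and non-compact ${\bf Z}_3$ models coincide.

Now put $x=k/N=\frac12+\varepsilon$, so that $2N\varepsilon$ runs over the odd integers of modulus less than $N$. Uniformly for $|\varepsilon|\le\frac12$,
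\be
U=-\frac1{\pi\varepsilon}+O(\varepsilon),\qquad V=-\frac{{\rm sgn}\,\varepsilon}{\varepsilon^2}+O(\varepsilon).
\ee
It follows that $\sum_kU^2=O(N^2)$, that $\sum_kV^2=O(N^4)$, and that
\be
\sum_kU(x)V(x)=\frac{16N^3}\pi\sum_{j>0\ \odd}\frac1{j^3}+O(N\log N)=\frac{14\zeta(3)}\pi N^3+O(N\log N).
\label{diagonal}
\ee
Multiplication by $Nv_i$ permutes the non-zero classes mod $N$. The Cauchy--Schwarz inequality applied to (\ref{local}) therefore gives $|\delta|\le{\rm const}\cdot N^2$, with a constant independent of $v$.

This power is attained for $v=(1,1,-2)/N$. The summand of (\ref{local}) is then
\[
\big(2U(x)-U(2x)\big)\big(2V(x)-V(2x)\big).
\]
The terms with equal arguments give $4+1$ times (\ref{diagonal}). In the mixed terms one factor is singular at $x=\frac12$ and the other at $x=\frac14,\frac34$. Near each of these points the product is bounded by a constant times the inverse square of the distance, and that distance is at least $1/(4N)$. The mixed terms thus sum to $O(N^2)$. We arrive at
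\be
\boxed{\ \delta=\frac{35\,\zeta(3)}{2048\,\pi^3}\,N^2+O(N).\ }
\label{growth}
\ee
The correction is positive at large $N$, and it dominates the torus term, which is of order $N$.

We can also express it through the number $N_b$ of branes. Take the upper sign in (\ref{tadpole}). For our twist vector
\be
4\kappa_k=\frac1{\cos2\pi x}-\frac1{2\cos^2\pi x}.
\ee
The moduli of the first term sum to $O(N\log N)$, and $\sum_{k=0}^{N-1}\cos^{-2}(\pi k/N)=N^2$. The Chan--Paton multiplicities are $N^{-1}\big(N_b+\sum_{k\ne0}e^{-2\pi imk/N}\,\Tr\,\gamma_k\big)$. Positivity at $m=0$ requires $N_b\ge\frac12N^2-O(N\log N)$, and the triangle inequality shows that $\frac12N^2+O(N\log N)$ branes suffice for all $m$. For the smallest configuration we therefore obtain
\be
\Delta{\cal L}_{\rm eff}\simeq c\,N_bM_{\rm s}^2\sqrt gR,\qquad c=\frac{35\,\zeta(3)}{2048\,\pi^4}\approx2.1\times10^{-4}.
\ee
This has the form anticipated in \cite{K02} from a field-theory estimate for a different brane system. The proportionality holds only for the minimal number of branes, since extra branes in the regular representation leave $\delta$ unchanged. To induce the value $M_{\rm P}^2/16\pi\approx5000M_{\rm s}^2$, which places $M_{\rm s}$ at the GUT scale, one needs $N\approx7\times10^3$ and $N_b\approx2\times10^7$.

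\section{Conclusion}

Starting from the standard two-graviton amplitude, we have obtained the one-loop Planck mass of Gepner and Kazama--Suzuki orientifolds as the known torus term plus the finite sum (\ref{main}). This gives exact values on a compact Calabi--Yau threefold that is not a torus orbifold, and it reproduces the free-field result for $T^6/{\bf Z}_3$. On the quintic the brane contribution is small in the three vacua considered, and it can have either sign.

At a ${\bf Z}_N$ singularity the branes and the orientifold plane induce a Planck mass squared of order $N^2M_{\rm s}^2$, parametrically larger than the one induced by the torus. These backgrounds are non-compact, and we have not shown that arbitrarily large $N$ can be embedded in a compact space. Nor have we estimated higher loops at large $N$. Finally, $\delta$ is a string-frame coefficient. To turn table \ref{results} into a correction to the K\"ahler potential one also needs the one-loop kinetic terms and field redefinitions of the moduli \cite{HK,Kim}.

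\end{document}
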